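# Open proximal extensions in which all points are multiply minimal: a realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ouyang constructed a minimal subshift that is a nontrivial open proximal extension of an odometer and in which every point is multiply minimal. We prove that every extension of every infinite minimal system $Y$ is isomorphic, for all invariant measures at once, to a nontrivial open proximal extension $X\to Y$ with the following property. For distinct nonzero integers $a_1,\dots,a_d$, the whole preimage in $X^d$ of each minimal set for the product of these powers is minimal. We deduce exactly which ergodic systems have models of Lin–Ouyang type. We also show that every nonatomic ergodic system has a strictly ergodic model in which all products of distinct nonzero powers are minimal. Finally, we show that multiply minimal points are residual in every minimal PI system, contrary to a conjecture of Huang, Shao and Ye.

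## 1. Introduction

A *system* is a homeomorphism of a compact metric space. We write $\mathcal M(X)$ for its set of invariant probability measures. Subshifts are two-sided, have finite alphabets, and are considered up to conjugacy. Odometers are infinite.

Call $a=(a_1,\dots,a_d)\in\mathbb Z^d$ *proper* if its entries are distinct and nonzero, and put
$$T_a=T^{a_1}\times\dots\times T^{a_d}.$$
A point $x$ is *multiply minimal* if $(x,\dots,x)$ is a minimal point of $T_{(1,\dots,d)}$ for every $d$.

### Previous results

Huang, Shao and Ye [HSY] answered a question of Furstenberg by finding a minimal system with no multiply minimal point. In distal systems all points are multiply minimal. The same holds in doubly minimal systems, where $T_{(1,\dots,d)}$ is itself minimal (Auslander and Markley [AM]). Weiss [W2] constructed doubly minimal models for ergodic systems of zero entropy.

Nontrivial open proximal extensions go back to Glasner and Weiss [GW]. Cao and Shao [CS] gave explicit examples and raised the question of the entropy of such extensions. For almost one-to-one extensions, which are never open unless trivial, general realization theorems are due to Furstenberg and Weiss [FW] and Downarowicz and Lacroix [DL].

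The best previous result we know that combines open proximality with multiple minimality answers a question from [HSY].

**Theorem (Lin–Ouyang [LO]).** *There is a minimal subshift that is a nontrivial open proximal extension of its maximal equicontinuous factor and all of whose points are multiply minimal.*

Their base is an odometer produced by the construction, and their conclusion concerns diagonal points of $X^d$. They remark that the entropy is positive, but neither the entropy nor the invariant measures are prescribed.

### New results

**Theorem A.** *Let $p:(Z,R)\to(Y,S)$ be a factor map onto a minimal system. Assume that $Y$ is infinite, or that $Z$ is infinite and minimal. Then there are a minimal system $(X,T)$ and an open factor map $\pi:X\to Y$, with no one-point fibre, such that:*

1. *For every $d$, every proper $a\in\mathbb Z^d$ and every $S_a$-minimal set $W\subset Y^d$, the whole preimage of $W$ in $X^d$ is $T_a$-minimal.*
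2. *If $Y$ is infinite, then $\pi$ is proximal.*
3. *There are invariant Borel sets $Z_0\subset Z$ and $X_0\subset X$, of full measure for all invariant measures, and an equivariant Borel isomorphism $\Phi:Z_0\to X_0$ with $\pi\Phi=p$. It induces an affine homeomorphism $\mathcal M(Z)\to\mathcal M(X)$. In particular, $h_{\rm top}(X)=h_{\rm top}(Z)$.*
4. *If $Z$ is a subshift and $Y$ is a subshift or an odometer, then $X$ is a subshift.*

By (1), a point of $X^d$ is $T_a$-minimal if and only if its image is $S_a$-minimal. This is optimal, since images of minimal points are always minimal. Properness is needed: (1) fails for $a=(0)$ and for $a=(1,1)$ in every nontrivial extension.

**Corollary 1.** *An infinite minimal system $Y$ has a nontrivial minimal open proximal extension $X$ with all points multiply minimal if and only if all points of $Y$ are multiply minimal. The entropy of $X$ can be any number in $[h_{\rm top}(Y),\infty]$. If $Y$ is distal, for example an irrational rotation, one can arrange that*

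$(*)$ *every point of $X^d$ is $T_a$-minimal, for every $d$ and every proper $a$.*

Say that a minimal system has *Lin–Ouyang type* if it is a nontrivial open proximal extension of its maximal equicontinuous factor and all its points are multiply minimal.

**Corollary 2.** *An ergodic system is isomorphic to an invariant measure on*

- *a system of Lin–Ouyang type if and only if it has infinitely many eigenvalues;*
- *a subshift of Lin–Ouyang type if and only if it has finite entropy and infinitely many eigenvalues that are roots of unity.*

*In both cases the model can be chosen strictly ergodic and satisfying $(*)$. Moreover, every metrizable Choquet simplex is $\mathcal M(X)$ for a subshift $X$ of Lin–Ouyang type satisfying $(*)$.*

The next corollary removes the zero-entropy restriction in what follows from [W2] and [AM].

**Corollary 3.** *Every ergodic system on a nonatomic Lebesgue space has a strictly ergodic model $(X,T)$ such that $(X^d,T_a)$ is minimal for every proper $a$. If the entropy is finite, $X$ can be chosen to be a subshift.*

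Our second theorem concerns all PI systems. Huang, Shao and Ye [HSY, §1] asked whether every system has a point whose multiple return times to each of its neighbourhoods are piecewise syndetic. They proved this for minimal weakly mixing systems. They conjectured that it fails in general, and that some minimal PI system has no multiply minimal point.

**Theorem B.** *In every minimal system, the following holds for a residual set of points $x$: for all $d$ and all neighbourhoods $U$ of $x$, the set $\{n:T^nx,\dots,T^{dn}x\in U\}$ is piecewise syndetic. Consequently, multiply minimal points are residual in every minimal PI system.*

### Method

As in [FW], we repeatedly overwrite a coding of $Z$ at sparse sites. Lin and Ouyang obtain openness by allowing bounded alterations of words. We use continuous families of bounded alterations, which also work over a connected base. Section 2 chooses the sites. It extends the separated covering property of [GTWZ] to subsystems of products of minimal systems, using the local lemma in the manner of Bernshteyn [B]. Sections 3–5 prove Theorem A, Section 6 proves the corollaries, and Section 7 proves Theorem B.

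## 2. Choosing sparse sites

A set of integers is *$G$-separated* if distinct elements differ by at least $G$.

We use the Lovász local lemma in its standard form. Suppose finitely many events each have probability at most $P$, each is independent of the family of all but at most $\Delta$ of the others, and $\mathrm eP(\Delta+1)\le1$. Then with positive probability none occurs.

The case $d=1$ of the next lemma is Furstenberg's disjointness theorem [F].

**Lemma 2.1.** *Let $\Sigma=A^{\mathbb Z}$ be a full shift and let $M_1,\dots,M_d$ be minimal systems. If a closed invariant set $J\subset\Sigma\times M_1\times\dots\times M_d$ projects onto $\Sigma$, then $J\supset\Sigma\times\{w\}$ for some $w$.*

*Proof.* We use induction, the case $d=0$ being trivial. Write $T$ for all the maps and put $M'=M_1\times\dots\times M_{d-1}$. By induction there is $w'\in M'$ such that
$$\text{for every }\xi\in\Sigma\text{ there is }v\in M_d\text{ with }(\xi,w',v)\in J.\tag{2.1}$$

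Suppose the conclusion fails, and fix $v_0\in M_d$. By compactness of $M'$ there are $\ell$, an open set $V\ni v_0$, and words $\alpha(w)\in A^{[-\ell,\ell]}$ for $w\in M'$, such that
$$J\cap\big([\alpha(w)]\times\{w\}\times V\big)=\emptyset.\tag{2.2}$$
Choose a $(2\ell+1)$-separated set $E$ of $N$ return times of $v_0$ to $V$. The open set $V'=\bigcap_{n\in E}T^{-n}V$ is nonempty, so $M_d=\bigcup_{t=0}^{t_0}T^{-t}V'$ for some $t_0$.

Choose $\xi\in\Sigma$ with independent uniform coordinates. For $0\le t\le t_0$, consider the event that
$$T^{t+n}\xi\notin[\alpha(T^{t+n}w')]\quad\text{for all }n\in E.$$
It has probability $(1-|A|^{-2\ell-1})^N$ and shares coordinates with at most $(4\ell+1)N^2$ of the other events. For large $N$, the local lemma gives a $\xi$ avoiding all these events.

Take $v$ from (2.1) and $t\in[0,t_0]$ with $T^tv\in V'$. For some $n\in E$, the point $T^{t+n}(\xi,w',v)\in J$ contradicts (2.2). ∎

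Recall that a nonzero power of a minimal system splits into finitely many minimal sets, which the original map permutes cyclically.

**Lemma 2.2.** *Let $(Y,S)$ be minimal, $a$ proper, and $W\subset Y^d$ closed and $S_a$-invariant. Let $(O_u)_{u\in\Lambda}$ be a finite family of open sets whose union meets every orbit in $W$. For every $G$ there are a finite $G$-separated set $F$ and a map $u:F\to\Lambda$ such that*
$$W\subset\bigcup_{f\in F}S_a^{-f}O_{u(f)}.$$

*Proof.* Let $\Sigma=(\Lambda\sqcup\{0\})^{\mathbb Z}$. For $\xi\in\Sigma$, the set
$$F(\xi)=\{n:\xi_n\in\Lambda,\ \xi_{n+1}=\dots=\xi_{n+G-1}=0\}$$
is $G$-separated. The set
$$J=\{(\xi,w)\in\Sigma\times W:S_a^nw\notin O_{\xi_n}\text{ for all }n\in F(\xi)\}$$
is closed and invariant. By hypothesis it contains no set $\Sigma\times\{w\}$.

Now $(Y^d,S_a)$ is a finite union of products $P$ of minimal systems. By Lemma 2.1, each $J\cap(\Sigma\times P)$ projects to a proper closed invariant subset of $\Sigma$. A point $\xi$ with dense orbit lies in none of these subsets. Hence the open sets $S_a^{-n}O_{\xi_n}$, $n\in F(\xi)$, cover $W$. Take a finite subcover. ∎

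The distinctness of the exponents is used only in the following lemma.

**Lemma 2.3.** *Let $(B,S)$ be infinite and minimal, $a$ proper, and $N\ge1$. There are open sets $E_1,\dots,E_d\subset B$ such that $E_1\times\dots\times E_d$ meets every $S_a$-orbit, and*
$$\overline{E_i}\cap S^n\overline{E_j}=\emptyset\quad\text{for }|n|\le N,\text{ unless }i=j\text{ and }n=0.\tag{2.3}$$

*Proof.* Put $Q_j=\bigcup_{i\le j}\bigcup_{|n|\le N}S^n\overline{E_i}$. We choose the sets successively, so that (2.3) holds and
$$E_1\times\dots\times E_j\times(B\setminus Q_j)^{d-j}\tag{2.4}$$
meets every orbit. For $j=0$ there is nothing to do.

Suppose this is done for $j-1$. By compactness there is an open set $P$ with $\overline P\cap Q_{j-1}=\emptyset$ such that
$$O=E_1\times\dots\times E_{j-1}\times P^{d-j+1}$$
still meets every orbit. Lemma 2.2 gives a finite $(N+1)$-separated set $F_0$ with $B^d=\bigcup_{f\in F_0}S_a^{-f}O$. Every translate of $F_0$ has the same property. Put
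$$\alpha=\max|a_i|,\qquad A=4\alpha+1,\qquad C=N+2\alpha\max_{f\in F_0}|f|,$$
$$F_k=F_0+(2C+1)A^k\quad(1\le k\le2d),\qquad F=F_1\cup\dots\cup F_{2d}.$$
The set $F$ is $(N+1)$-separated.

Let $N'=2N+4\alpha\max_{f\in F}|f|$. Choose an open set $V$ meeting every $S^{a_j}$-orbit, with $\overline V\cap S^n\overline V=\emptyset$ for $0<|n|\le N'$. Since $B$ has no periodic points, a small neighbourhood of $\{S^{k(N'|a_j|+1)}b_0:0\le k<|a_j|\}$ will do, for any $b_0\in B$. Define
$$E_j=P\cap\bigcup_{f\in F}S^{a_jf}V.$$
The choices of $P$, $V$ and $F$ give (2.3) for indices at most $j$.

On a given $S_a$-orbit, choose a point $\mathbf b$ with $b_j\in V$. For each $1\le k\le 2d$ choose $f_k\in F_k$ with $S_a^{f_k}\mathbf b\in O$. The $j$-th coordinate of this point lies in $E_j$.

Fix $i>j$, and call $k$ *spoiled* if $S^{a_if_k}b_i\in Q_j$. This point lies in $P$, so it is not in $Q_{j-1}$. Thus a spoiled $k$ gives
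$$S^vb_i\in\overline V,\qquad v=a_if_k-a_jf'-n,$$
for some $k'\ge1$, $f'\in F_{k'}$ and $|n|\le N$. Since $|v|\le N'/2$, the integer $v$ is the same for all spoiled $k$. Also
$$\big|v-(2C+1)(a_iA^k-a_jA^{k'})\big|\le C,$$
so $a_iA^k-a_jA^{k'}$ is the same for all spoiled $k$.

A nonzero integer polynomial with coefficients of modulus less than $A$ cannot vanish at $A$. Hence the polynomial $a_it^k-a_jt^{k'}$ is the same for all spoiled $k$. It has at most two nonzero coefficients, and its coefficient of $t^k$ is nonzero because $a_i\notin\{0,a_j\}$. So each $i>j$ spoils at most two values of $k$.

Since $2(d-j)<2d$, some $k$ is spoiled by no $i$. Then $S_a^{f_k}\mathbf b$ lies in (2.4). ∎

## 3. Bundles, and reduction to an open map

We treat two cases simultaneously.

- **Case (C)** is the general case. Let $K=[0,1]^{\mathbb N}$, embed $Z$ in $K$ so that it misses a point $*$, and put $\iota(z)=(R^nz)_{n\in\mathbb Z}$. Let $\mathbb L=\mathbb R$.
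- **Case (S)** is the situation of Theorem A(4). Let $K\subset\mathbb R$ consist of the alphabet of $Z$ and one extra letter $*$. Let $\iota:Z\to K^{\mathbb Z}$ be the inclusion, and let $\mathbb L=\mathbb Z$. Here $Y$ is zero-dimensional, and we take its metric $d_Y$ to be an ultrametric.

**All parameter intervals below are intervals of $\overline{\mathbb L}=\mathbb L\cup\{\pm\infty\}$.** In case (S), a path on $[0,m]$ is therefore just a finite sequence.

Sums of sequences are taken coordinatewise in the vector space containing $K$. Put $t_+=\max(t,0)$, $\chi(t)=\min(t_+,1)$ and $Z_y=p^{-1}(y)$. Give $K$ a metric $\rho_K\le1$, the discrete metric in case (S). Give $K^{\mathbb Z}$ the metric
$$\rho(x,x')=\sup_n2^{-|n|}\rho_K(x_n,x'_n).$$
Finite products carry the maximum metric. Let $\sigma$ be the left shift, $\Omega=Y\times K^{\mathbb Z}$ and $T=S\times\sigma$.

A *bundle* is a closed invariant set $X\subset\Omega$ whose fibres $X_y\subset K^{\mathbb Z}$ are nonempty and depend continuously on $y$ in the Hausdorff metric $\rho_H$. Equivalently, the projection $X\to Y$ is onto and open. For a closed set, continuity of the fibres amounts to lower semicontinuity. The bundles form a complete metric space under
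$$d_{\mathcal B}(X,X')=\sup_y\rho_H(X_y,X'_y).$$
For each open $U\subset\Omega^d$, the condition $X^d\subset U$ is open in this space.

We call a point *recurrent* if it belongs to its own $\omega$-limit set.

**Lemma 3.1.** *Let $Y$ be an odometer and $X$ a bundle. Suppose all recurrent points of $X$ have the form $(pz,\phi z)$, where $\phi:Z\to K^{\mathbb Z}$ is injective. Then the projection $X\to K^{\mathbb Z}$ is injective.*

*Proof.* Let $(y,x),(y',x)\in X$. The orbit closure of this pair contains a recurrent point $((pz,\phi z),(pz',\phi z'))$, and necessarily $\phi z=\phi z'$. So $z=z'$. Thus $y$ and $y'$ are proximal, and hence equal. ∎

**Proposition 3.2.** *There is a bundle $\widehat Z$ that contains the copy $\{(pz,\iota z):z\in Z\}$ of $Z$ and has no recurrent point outside this copy. In case (S), $\widehat Z$ is a subshift.*

*Proof.* Choose a continuous strictly decreasing real function $\eta$ on $[0,\infty]$ with $\eta(\infty)=0$ such that, for $1\le b<\infty$,
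$$d_Y(y,y')\le\eta(b)\ \Longrightarrow\ d_Y(S^ny,S^ny')\le1/b\quad(|n|\le2b).\tag{3.1}$$
Consider the compact space of parameters $y\in Y$, $z_j\in Z$, $b_j\in[0,\infty]$ $(j\ge1)$ satisfying
$$b_{j+1}\ge2b_j+1,\qquad d_Y(y,pz_j)\le\eta(b_j).\tag{3.2}$$
Put $b_0=0$, and associate to these parameters the point $(y,x)$ with
$$x_n=\sum_{j\ge1}\big(\chi(b_j-|n|)-\chi(b_{j-1}-|n|)\big)\,\iota(z_j)_n.$$
This is a convex combination, with weights $0$ or $1$ in case (S). Since $b_j\ge2^{j-1}-1$, each coordinate depends continuously on finitely many parameters. So the set $Q$ of these points is compact. Taking all $b_j=\infty$ shows that $Q$ contains the copy of $Z$.

*The fibres of $Q$ are lower semicontinuous.* Fix parameters and a window $[-r,r]$. If $b_1=0$, delete $(b_1,z_1)$ and renumber. Let $J$ be the first index with $b_J\ge r+2$. If $b_J=\infty$, replace it by a large finite number. The window is unchanged and depends only on the first $J$ pairs.

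In case (C), subtract the same small positive number from $b_1,\dots,b_J$. This changes the window arbitrarily little, preserves the first inequality in (3.2), and makes the second strict. In case (S), no change is needed, because closed balls of positive radius are open.

In both cases the first $J$ pairs now satisfy (3.2) for every $y'$ near $y$. Complete them by taking $b_j=\infty$ and $z_j\in Z_{y'}$ for $j>J$. This proves lower semicontinuity.

*Limits of translates.* Let $\Gamma$ be the compact invariant set of points $(y,x)$ with
$$x_n=\chi(t-n)\iota(z)_n+(1-\chi(t-n))\iota(z')_n,\qquad z,z'\in Z_y,\quad t\in\overline{\mathbb L}.$$
We claim that every limit of points of $T^nQ$ with $|n|\to\infty$ lies in $\Gamma$.

For large positive $n$, let $j$ be the first index with $b_j\ge0.8n$. On $[0.9n,1.1n]$, only $z_j$ and $z_{j+1}$ contribute to $x$, and the weight of $z_j$ at coordinate $k$ is $\chi(b_j-k)$. By (3.1), both $pR^nz_j$ and $pR^nz_{j+1}$ are within $1/(0.8n)$ of $S^ny$. Pass to a subsequence along which $R^nz_j$, $R^nz_{j+1}$ and $b_j-n$ converge. The limit is in $\Gamma$. Negative $n$ are handled symmetrically, using $\chi(s)=1-\chi(1-s)$.

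It follows that $\widehat Z=\Gamma\cup\bigcup_nT^nQ$ is closed and invariant.

Every point of $\Gamma$ is a limit of points of $\bigcup_nT^nQ$ in the same fibre. For infinite $t$ it already lies in $Q$. For finite $t$, apply $T^n$, with $n\to\infty$, to the point over $S^{-n}y$ with parameters
$$(b_1,z_1)=(t+n,R^{-n}z),\qquad(b_j,z_j)=(\infty,R^{-n}z')\quad(j\ge2).$$
Thus $\widehat Z_y$ is the closure of $\bigcup_n(T^nQ)_y$, and is lower semicontinuous in $y$. So $\widehat Z$ is a bundle.

All $\omega$-limit sets in $\widehat Z$ lie in $\Gamma$, and all $\omega$-limit sets of points of $\Gamma$ lie in the copy of $Z$. So all recurrent points lie in that copy. In case (S), $\widehat Z$ is plainly a subshift if $Y$ is one, and Lemma 3.1 applies if $Y$ is an odometer. ∎

By Poincaré recurrence, $\widehat Z$ and $Z$ have the same invariant measures. If $Y$ is infinite, we may therefore replace $Z$ by $\widehat Z$, choosing $K$ and $\iota$ afresh. If $Y$ is finite, $p$ is already open.

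**From now on $p$ is open.** We also fix a factor map $q:Z\to B$ onto an infinite minimal system $(B,S)$. We take $q=p$ if $Y$ is infinite, and $q=\mathrm{id}_Z$ otherwise.

## 4. The inductive step

Let $\phi:Z\to K^{\mathbb Z}$ be continuous and equivariant.

A *move* for $\phi$ is a continuous map $h:Z\times[0,m]\to K^{\mathbb Z}$, with $m$ a positive integer, such that $h(z,0)=\phi(z)$ and, for some $L$,
$$h(z,u)_n=\phi(z)_n\quad(|n|>L).$$
We call $L$ a *radius* of the move.

A *splice* for $\phi$ is a continuous map $H(z,z',s,t)\in K^{\mathbb Z}$, defined for $pz=pz'$ and $s,t\in\overline{\mathbb L}$, with two properties. First,
$$H(Rz,Rz',s-1,t-1)=\sigma H(z,z',s,t).$$
Second, writing $e(n)=\min(n-s,t-n)$, there is a positive integer $L_0$ such that
$$H(z,z',s,t)_n=\begin{cases}\phi(z)_n&\text{if }e(n)\le0,\\ \phi(z')_n&\text{if }e(n)\ge L_0.\end{cases}\tag{4.1}$$
So a splice inserts a piece of $\phi(z')$ into $\phi(z)$.

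To such a triple $(\phi,H,h)$ associate the invariant set $X\subset\Omega$ with fibres
$$X_y=H\big(Z_y^2\times\overline{\mathbb L}^2\big)\ \cup\ \bigcup_{n\in\mathbb Z}\sigma^nh\big(R^{-n}Z_y\times[0,m]\big).$$
Each term is compact and continuous in $y$, since $p$ is open. As $|n|\to\infty$, the $n$-th term tends uniformly to $\phi(Z_y)$, which is contained in the first term. Hence $X$ is a bundle. The definitions also give the following tail property.

**(T)** Each $x\in X_y$ agrees with some point of $\phi(Z_y)$ at all sufficiently large coordinates, and with some point of $\phi(Z_y)$ at all sufficiently negative coordinates.

In particular, all recurrent points of $X$ have the form $(pz,\phi z)$.

We call $(\phi,H,h)$ a *stage* if it satisfies the relevant one of the following conditions.

- In case (C): there is $\kappa<1/2$ such that, for every $z$, the set $\{n\ge0:\phi(z)_n\ne R^nz\}$ has upper density at most $\kappa$.
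- In case (S): $\phi$ is injective, and no fibre $X_y$ is contained in $\phi(Z)$.

In case (C), too, $\phi$ is injective. Indeed, for any $z,z'$ there is an $n$ with $\phi(z)_n=R^nz$ and $\phi(z')_n=R^nz'$.

The *initial stage* is given by $\phi=\iota$,
$$H(z,z',s,t)_n=(1-\chi(e(n)))\iota(z)_n+\chi(e(n))\iota(z')_n,$$
and the move on $[0,1]$ that replaces coordinate $0$ by $(1-u)\iota(z)_0+u\cdot *$. Its bundle has no one-point fibre.

Call a function on a system *$G$-sparse* if, along each orbit, the times at which it is nonzero form a $G$-separated set. We call these times its *sites*.

**Proposition 4.1.** *Let $(\phi,H,h)$ be a stage with bundle $X$, and let $\varepsilon,\delta>0$. There are a move $g:Z\times[0,m]\to K^{\mathbb Z}$ for $\phi$ and an integer $G$ with the following properties.*

**(a)** *For every $(y,x)\in X$ there is an integer $u\in[1,m]$ such that $\rho(g(z,u),x)<\varepsilon$ for all $z\in Z_y$.*

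**(b)** *For every nonzero continuous $G$-sparse function $\lambda_0:B\to[0,m]$, there is a stage $(\phi',H',h')$, with bundle $X'$, such that*
$$d_{\mathcal B}(X,X')\le\varepsilon,\qquad \sup_{\mu\in\mathcal M(Z)}\mu\{z:\phi'(z)_0\ne\phi(z)_0\}\le\delta,\tag{4.2}$$
$$\rho\big(\phi'(z),g(z,\lambda_0(qz))\big)<\varepsilon\quad\text{whenever }\lambda_0(qz)>0.\tag{4.3}$$

*Proof.* We may decrease $\varepsilon$. In case (S), continuity of the fibres and compactness give an $r_0$ such that every $X_y$ contains a point whose word on $[-r_0,r_0]$ does not occur in the subshift $\phi(Z)$. In that case assume $\varepsilon\le2^{-r_0}$.

Choose $r$ with $2^{-r}<\varepsilon$. A *window* is now an interval $[n-r,n+r]$. Call $x\in K^{\mathbb Z}$ *admissible over $y$* if, for every window, there is $x'\in X_y$ with $\rho_K(x_j,x'_j)<\varepsilon$ throughout that window.

Admissibility is $T$-invariant and implies $\rho(x,X_y)<\varepsilon$. For each single window the condition is open in $(y,x)$, because $X_y$ is continuous in $y$.

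**Step 1. A move $g$ satisfying (a), with every $g(z,u)$ admissible over $pz$.**

Fix $(y_0,x_0)\in X$. There are $z_0\in Z_{y_0}$ and a path $\beta$ in $X_{y_0}$ that starts at $\phi(z_0)$, ends at distance less than $\varepsilon/2$ from $x_0$, and changes only coordinates in some interval $[-N,N]$. Indeed:

- If $x_0=\sigma^nh(R^{-n}z_0,u_0)$, take $\beta(u)=\sigma^nh(R^{-n}z_0,\min(u,u_0))$.
- If $x_0=H(z_0,z',s,t)$, approximate $s,t$ by finite values and take $\beta(u)=H(z_0,z',s,\min(s+u,t))$.

In both cases $u$ runs up to a sufficiently large integer. Enlarge $N$ so that $2^{-N}<\varepsilon/2$.

For $z\in Z_{y_0}$, define a path $\gamma(z,\cdot)$ in two parts. First follow $H(z,z_0,-u,u)$ for $0\le u\le N+2r+L_0$. The endpoint agrees with $\phi(z_0)$ on $[-N-2r,N+2r]$. Then follow $\beta$ on $[-N,N]$, leaving all other coordinates fixed.

The first part lies in $X_{y_0}$. During the second part, each window agrees either with a point of $\beta$ or with the endpoint of the first part. We thus obtain a continuous map $\gamma$ on $Z_{y_0}\times[0,\ell]$, for some positive integer $\ell$, with admissible values and with
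$$\rho(\gamma(z,\ell),x_0)<\varepsilon/2.\tag{4.4}$$
It differs from $\phi(z)$ only in a fixed finite set of coordinates.

Extend $\gamma$ to a move on $Z\times[0,\ell]$. To do so, prescribe $\gamma(z,0)=\phi(z)$ for all $z$, extend the finitely many altered coordinates, and let the others equal those of $\phi(z)$. The extension exists by Tietze's theorem in case (C) and by zero-dimensionality in case (S).

Only finitely many windows are affected. So there is an open set $V\ni y_0$ such that, for $pz\in V$, all the points $\gamma(z,u)$ are admissible over $pz$ and (4.4) holds. Choose a continuous function $b:Y\to[0,\ell]$ that vanishes off $V$ and equals $\ell$ on an open set $V'\ni y_0$. Then
$$(z,u)\mapsto\gamma\big(z,\min(u,b(pz))\big)$$
is a move with admissible values. Its endpoint satisfies (a) for all $(y,x)$ with $y\in V'$ and $\rho(x,x_0)<\varepsilon/2$.

Finitely many such sets cover $X$. Run each of the corresponding moves forward and then backward, one after another. This defines $g$.

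**Step 2. Overwriting at sparse sites.**

Let $L\ge r$ be a radius of $g$. Put $w=L+r$, $D=2w+1$ and
$$\Delta_n(z,u)=\sigma^{-n}g(R^nz,u)-\phi(z).$$
This sequence is supported in $[n-L,n+L]$, vanishes for $u=0$, and satisfies $\Delta_n(Rz,u)=\sigma\Delta_{n+1}(z,u)$. We use the following observation three times.

**(O)** *Let $x$ be admissible over $y$ and let $I\subset\mathbb Z$ be $D$-separated. For $n\in I$, let $z_n\in Z_y$ be such that $x$ agrees with $\phi(z_n)$ on $[n-L-2r,n+L+2r]$. Then, for any parameters $u_n$, the sequence $x+\sum_{n\in I}\Delta_n(z_n,u_n)$ lies in $K^{\mathbb Z}$ and is admissible over $y$.*

Indeed, a window meets at most one interval $[n-L,n+L]$ with $n\in I$. On that window the sum agrees either with $x$ or with $\sigma^{-n}g(R^nz_n,u_n)$.

Let $\lambda:Z\to[0,m]$ be continuous and $D$-sparse. It will be chosen in Steps 3 and 4. Define
$$\phi'(z)=\phi(z)+\sum_n\Delta_n(z,\lambda(R^nz)).$$
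This map is continuous and equivariant, and has admissible values by (O).

*The new move* first undoes the overwriting near the origin and then performs $g$. Fix an integer $M\ge m+D$ and put
$$\theta_u(z,n)=\min\{\lambda(R^nz),(m+|n|-u)_+\}.$$
Define
$$\begin{aligned}
h'(z,u)&=\phi(z)+\sum_n\Delta_n(z,\theta_u(z,n))&&(0\le u\le M),\\
h'(z,M+v)&=g(z,v)+\sum_n\Delta_n(z,\theta_M(z,n))&&(0\le v\le m).
\end{aligned}$$
This is a move for $\phi'$, of radius $M+L$. Since $\theta_M(z,n)=0$ for $|n|\le D$, its values are admissible by (O). Moreover, $h'(z,M+v)$ agrees with $g(z,v)$ on $[-r,r]$.

*The new splice* undoes the overwriting near the two ends of the inserted piece. Put $c=D+L+m$. With $e(n)=\min(n-s,t-n)$, define
$$\begin{aligned}
H'(z,z',s,t)={}&H(z,z',s+c,t-c)\\
&+\sum_n\Delta_n\big(z,\min\{\lambda(R^nz),(c-D-e(n))_+\}\big)\\
&+\sum_n\Delta_n\big(z',\min\{\lambda(R^nz'),(e(n)-c-L_0-D)_+\}\big).
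\end{aligned}$$
It is continuous, also at infinite $s,t$, and has the required equivariance.

The function $e$ is either $1$-Lipschitz or identically $\pm\infty$. Nonzero terms in the first sum have $e(n)<c-D$, and those in the second have $e(n)>c+L_0+D$. So these indices together form a $D$-separated set, and (4.1) shows that (O) applies. Hence $H'$ has admissible values.

Suppose $e(j)\le0$. Every $n$ with $|n-j|\le L$ has $c-D-e(n)\ge m$ and contributes nothing to the second sum. Therefore $H'_j=\phi'(z)_j$.

Suppose instead $e(j)\ge L_0+2c$. Every such $n$ has $e(n)-c-L_0-D\ge m$ and contributes nothing to the first sum. Therefore $H'_j=\phi'(z')_j$. So $H'$ is a splice for $\phi'$.

Let $X'$ be the bundle of $(\phi',H',h')$. All its points are admissible, so $X'_y$ lies within $\varepsilon$ of $X_y$. Conversely, by (a), the points $h'(z,M+v)$ with $z\in Z_y$ come within $\varepsilon$ of every point of $X_y$. Hence $d_{\mathcal B}(X,X')\le\varepsilon$.

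Finally, (4.3) holds provided $\lambda=\lambda_0\circ q$ wherever $\lambda_0\circ q>0$. For such $z$, the two sequences in (4.3) agree on $[-r,r]$.

**Step 3. The choice of $\lambda$ in case (C).**

Take $G\ge D$ and $\lambda=\lambda_0\circ q$. Along every orbit, the changed coordinates have upper density at most $(2L+1)/G$. Choose $G$ so that this is less than $\min(\delta,\frac12-\kappa)$. Then the new triple is a stage and (4.2) holds.

**Step 4. The choice of $\lambda$ in case (S).**

Here overwriting could destroy injectivity. We add two auxiliary sites to each original site, and record the erased symbols in the distance between them.

Call a position $j$ *illegal* for $x$ if the word $x_{[j-r,j+r]}$ does not occur in $\phi(Z)$. By (a) and the choice of $r_0$, for each $z$ there is a least $u_*(z)$ such that $0$ is illegal for $g(z,u_*(z))$. All illegal positions of a sequence $g(z,u)$ lie in $[-w,w]$. Let $o(z)\in[-w,0]$ be the least illegal position of $g(z,u_*(z))$.

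Put $P=|K|^{2L+1}$ and identify $K^{2L+1}$ with $\mathbb Z/P\mathbb Z$. Let $\mathrm{bl}(z)=\phi(z)_{[-L,L]}$. Number the possible triples
$$\big(o(R^{-D}z),\ \mathrm{bl}(R^{-D}z),\ \mathrm{bl}(z)\big)$$
by $1,\dots,k_0$, and let $k(z)$ be the number of the triple of $z$. Define $j(z)=k(z)P+i(z)$, where $0\le i(z)<P$ and
$$i(z)\equiv\sum_{l=0}^{P-1}\mathrm{bl}\big(R^{(k(z)P+l)D}z\big)\pmod P.\tag{4.5}$$
All these functions are locally constant, and $1\le j(z)\le J:=(k_0+1)P$.

Choose $G>2(J+2)D$ with $3(2L+1)/G\le\delta$. Along the orbit of $z$, keep each site $n$ of $\lambda_0\circ q$, with its value. Add the two sites
$$n-D\qquad\text{and}\qquad n+j(R^nz)D,$$
and give each added site $n'$ the value $u_*(R^{n'}z)$. This equivariant rule defines a continuous $D$-sparse function $\lambda$ on $Z$. The measure bound in (4.2) follows from the choice of $G$.

We show how to recover $\phi(z)$ from $\phi'(z)$. The illegal positions of $\phi'(z)$ form clusters, one for each original site $n$. Each cluster has diameter less than $(J+2)D$, and different clusters are farther apart than this. So the clusters can be recognized.

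Write $j=j(R^nz)$. The first position of the cluster of $n$ is $n-D+o(R^{n-D}z)$. Its last position lies in $n+jD+[0,w]$. Their difference lies in $(j+1)D+[0,2w]$, so it determines $j$, and hence $k(R^nz)$ and $i(R^nz)$.

From $k(R^nz)$ we obtain $o(R^{n-D}z)$, and therefore $n$. We also obtain the original blocks centred at $n-D$ and at $n$. Among the $P$ blocks in (4.5) for $R^nz$, only the one centred at $n+jD$ was overwritten. So $i(R^nz)$ determines that block too. This recovers $\phi(z)$, and proves that $\phi'$ is injective.

Since $B$ is minimal and $\lambda_0\ne0$, there is $N_1$ such that every point of $\phi'(Z)$ has an illegal position in $[-N_1,N_1]$. Choose $M$ in Step 2 so large that $h'(z,M)$ agrees with $\phi(z)$ on $[-N_1-r,N_1+r]$. Then $h'(z,M)\in X'_{pz}\setminus\phi'(Z)$ for every $z$. So the new triple is a stage. ∎

## 5. Proof of Theorem A

### Tasks

We consider countably many *tasks*, of two types. Fix countable bases for the spaces $Y^d$ and $(K^{\mathbb Z})^d$. Write $X_{\mathbf y}=X_{y_1}\times\dots\times X_{y_d}$.

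A task of **type I** consists of a proper $a\in\mathbb Z^d$, basic open sets $O,O'\subset Y^d$ with $\overline O\subset O'$, a basic open set $C\subset(K^{\mathbb Z})^d$, and an integer $\ell\ge1$. Let $W$ be the closed invariant set of points whose $S_a$-orbit visits $\overline O$ in every interval of $\ell$ consecutive times.

- A bundle $X$ is *ready* for this task if $X_{\mathbf y}\cap C\ne\emptyset$ for all $\mathbf y\in\overline O$.
- It *fulfils* the task if every $T_a$-orbit in $X^d$ lying over $W$ meets $O'\times C$.

Tasks of **type II** are used only when $Y$ is infinite. Such a task is an integer $k\ge1$, and every bundle is ready for it. A bundle $X$ fulfils it if, for all $y$ and all $x,x'\in X_y$, there is $n\ge k$ with $\rho(\sigma^nx,\sigma^nx')<1/k$.

Fulfilling a task is an open condition, since it has the form $X^d\subset U$ with $U$ open (and $d=2$ for type II). Readiness is also open. For type I, it says that the continuous function
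$$\mathbf y\mapsto\max_{\mathbf x\in X_{\mathbf y}}\operatorname{dist}(\mathbf x,C^c)\tag{5.1}$$
has a positive lower bound on $\overline O$.

**Lemma 5.1.** *Suppose the bundle of a stage is ready for a task. Then for all $\varepsilon,\delta>0$ there is a stage satisfying (4.2) whose bundle fulfils the task.*

*Proof. Type I.* If $W=\emptyset$, keep the given stage. Otherwise decrease $\varepsilon$ so that (5.1) exceeds $2\varepsilon$ on $\overline O$, and take $g,m,G$ from Proposition 4.1.

For $\mathbf u\in\{1,\dots,m\}^d$, let $O_{\mathbf u}$ be the set of $\mathbf y\in O'$ such that
$$\operatorname{dist}\big((g(z_i,u_i))_{i=1}^d,\ C^c\big)>\varepsilon\quad\text{for all }z_i\in Z_{y_i}.$$
These sets are open, and they cover $\overline O$ by (a). Lemma 2.2 gives a finite $G$-separated set $F$ and labels $\mathbf u(f)$ with
$$W\subset\bigcup_{f\in F}S_a^{-f}O_{\mathbf u(f)}.\tag{5.2}$$

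Apply Lemma 2.3 to $B$ with $N=G+2\max|a_i|\max_{f\in F}|f|$. The closed sets $S^{a_if}\overline{E_i}$, for $1\le i\le d$ and $f\in F$, are pairwise disjoint. Their union $E$ satisfies $E\cap S^nE=\emptyset$ for $0<|n|<G$, and so does a small neighbourhood of $E$. Hence there is a continuous $G$-sparse function $\lambda_0:B\to[0,m]$ with
$$\lambda_0=u_i(f)\quad\text{on }S^{a_if}\overline{E_i}.$$
In case (S) it can be taken integer-valued, as required, because $B$ is zero-dimensional. It is nonzero. Let $(\phi',H',h')$ be the stage given by (b).

Consider an orbit over $W$ consisting of points $(pz_i,\phi'z_i)_{i=1}^d$. Moving along it, we may assume $qz_i\in E_i$ for all $i$. By (5.2), there is $f\in F$ with $(pR^{a_if}z_i)_i\in O_{\mathbf u(f)}$. Also $\lambda_0(qR^{a_if}z_i)=u_i(f)$. So (4.3) gives $(\phi'R^{a_if}z_i)_i\in C$, and the orbit meets $O'\times C$.

By (T), the closure of every $T_a$-orbit in $(X')^d$ over $W$ contains an orbit of the kind just considered. Since $O'\times C$ is open, $X'$ fulfils the task.

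*Type II.* Here $B=Y$. Assume $4\varepsilon<1/k$, take $g,m,G$ from Proposition 4.1, and fix $(y_0,x_0)\in X$. By (a), there is $u\ge1$ such that $\rho(g(z,u),x_0)<\varepsilon$ for all $z$ over some neighbourhood of $y_0$. Since $y_0$ is not periodic, there is a continuous $G$-sparse $\lambda_0$ equal to $u$ on a smaller neighbourhood $V$.

Apply (b). By (4.3), $\operatorname{diam}\phi'(Z_y)\le4\varepsilon$ for $y\in V$. Every forward orbit in $Y$ visits $V$ infinitely often. Together with (T), this shows that $X'$ fulfils the task. ∎

### Passing to the limit

List the tasks so that each appears infinitely often. Fix a metric for the weak$^*$ topology on $\mathcal M(\Omega)$. We construct stages with maps $\phi_k$ and bundles $X^{(k)}$, together with nested closed balls $\mathcal N_k$ centred at $X^{(k)}$, of positive radius at most $2^{-k}$.

Begin with the initial stage. Take $\mathcal N_0$ so small that none of its members has a one-point fibre.

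Given stage $k$, use injectivity of $\phi_k$ to choose $r_k\ge k$, increasing in $k$, such that
$$\phi_k(z)_{[-r_k,r_k]}=\phi_k(z')_{[-r_k,r_k]}\ \Longrightarrow\ d_Z(z,z')<2^{-k}.\tag{5.3}$$
If $X^{(k)}$ is ready for the $k$-th task, apply Lemma 5.1 with $\delta=2^{-k}/(2r_k+1)$ and with $\varepsilon$ smaller than the radius of $\mathcal N_k$. Otherwise keep the stage. Choose $\mathcal N_{k+1}\subset\mathcal N_k$ so small that each of its members:

- fulfils the $k$-th task, if Lemma 5.1 was applied;
- has all its invariant measures within $2^{-k}$ of $\mathcal M(X^{(k+1)})$;
- in case (S) with $Y$ an odometer, contains no two points $(y,x),(y',x)$ with $d_Y(y,y')\ge2^{-k}$.

The second requirement can be met because a limit of invariant measures on converging bundles is carried by the limit bundle. The third is an open condition, and $X^{(k+1)}$ satisfies it by (T) and Lemma 3.1.

Let $X$ be the unique bundle in $\bigcap_k\mathcal N_k$, and let $\pi:X\to Y$ be the projection. It is open and has no one-point fibre.

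If $X$ is ready for a task, then so is $X^{(k)}$ for all large $k$. Therefore **$X$ fulfils every task for which it is ready.**

**Proof of (1).** Let $W_0\subset Y^d$ be $S_a$-minimal. Take a point $(\mathbf y,\mathbf x)\in X^d$ over $W_0$ and a basic neighbourhood $O'\times C$ of it. By continuity of the fibres, there is a basic set $O\ni\mathbf y$ with $\overline O\subset O'$ such that $X_{\mathbf y'}$ meets $C$ for all $\mathbf y'\in\overline O$.

Since $W_0$ is minimal, its orbits visit $O$ with gaps bounded by some $\ell$. The bundle $X$ is ready for the task $(a,O,O',C,\ell)$, so every orbit over $W_0$ meets $O'\times C$. Hence the preimage of $W_0$ is minimal. Taking $a=(1)$ shows that $X$ itself is minimal.

**Proof of (2).** This follows from the tasks of type II.

**Proof of (3).** Put $\Phi_k(z)=(pz,\phi_kz)$. By (T) and injectivity of $\phi_k$,
$$\mathcal M(X^{(k)})=(\Phi_k)_*\mathcal M(Z).$$
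Let $A_k$ be the set of $z$ for which $\phi_k(z)$ and $\phi_{k+1}(z)$ differ somewhere on $[-r_k,r_k]$. Then $\mu(A_k)\le2^{-k}$ for every $\mu\in\mathcal M(Z)$.

Let $Z_0$ be the set of points whose orbit avoids $\limsup A_k$. It is invariant and Borel, and it has full measure for every $\mu$ by Borel–Cantelli. On $Z_0$, the maps $\Phi_k$ converge to an equivariant Borel map $\Phi=(p,\phi_\infty)$ into $X$. Moreover,
$$\phi_\infty(z)=\phi_k(z)\ \text{ on }[-r_k,r_k]\qquad\text{for }z\in Z_0\setminus\bigcup_{j\ge k}A_j.\tag{5.4}$$
By (5.3) and (5.4), $\Phi$ is injective. By the Lusin–Souslin theorem, it is a Borel isomorphism onto the Borel set $X_0=\Phi(Z_0)$.

The exceptional set in (5.4) has measure at most $2^{1-k}$ for every $\mu$. Thus $(\Phi_k)_*\to\Phi_*$ uniformly on $\mathcal M(Z)$. So $\Phi_*$ is a continuous affine injection into $\mathcal M(X)$, with compact image.

By the choice of the balls, each $\nu\in\mathcal M(X)$ is a limit of measures $(\Phi_k)_*\mu_k$. Uniform convergence then puts $\nu$ in the image of $\Phi_*$. Hence $\Phi_*$ is an affine homeomorphism, and $\nu(X_0)=1$ for all $\nu$. Equality of topological entropies follows from the variational principle.

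**Proof of (4).** In case (S), $K$ is finite. If $Y$ is a subshift, then so is $X\subset Y\times K^{\mathbb Z}$. If $Y$ is an odometer, the third requirement on the balls makes the projection $X\to K^{\mathbb Z}$ injective. ∎

## 6. Proofs of the corollaries

**Corollary 1.** Necessity holds because images of minimal points are minimal. For sufficiency, apply Theorem A to $Z=Y\times Z'$, where $Z'$ has any prescribed entropy. If $Y$ is distal, then so is $(Y^d,S_a)$. All its points are therefore minimal, and (1) gives $(*)$. ∎

**Corollary 2.** Let $X$ have Lin–Ouyang type, with maximal equicontinuous factor $Y$. Then $Y$ is infinite. Indeed, if $|Y|=n$, then $x$ and $T^nx$ are proximal. This produces a fixed point of $T^n$ and forces $X=Y$.

So every ergodic measure on $X$ has infinitely many eigenvalues. If $X$ is a subshift, its entropy is finite, and its open image $Y$ is zero-dimensional, hence an odometer. This proves necessity in both statements.

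For sufficiency we use three known results.

- If a factor of an ergodic system has a uniquely ergodic model $Y$, then the system has a uniquely ergodic model $Z$ for which the factor map $Z\to Y$ is continuous [W1]. We take $Y$ to be the Kronecker factor, realized as a minimal group rotation.
- An ergodic system with finite entropy and infinitely many eigenvalues that are roots of unity is isomorphic to a strictly ergodic Toeplitz subshift [DL].
- Every metrizable Choquet simplex is $\mathcal M(Z)$ for an infinite Toeplitz subshift $Z$ [D].

An infinite Toeplitz subshift is an extension of an odometer. So in each case we have a factor map $Z\to Y$ with $Y$ infinite, minimal and equicontinuous. Apply Theorem A. Since $\pi$ is proximal, $Y$ is the maximal equicontinuous factor of $X$, and $(*)$ follows from (1). ∎

**Corollary 3.** By the Jewett–Krieger theorem [K], the system has a strictly ergodic model $Z$, which can be taken to be a subshift if the entropy is finite. Apply Theorem A with $Y$ a point. ∎

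**Remark.** The example in [LO] is one-sided. Our subshifts over odometers give one-sided examples when the negative coordinates are discarded. Points with the same future have the same image in the odometer, so $\pi$ descends to the one-sided shift. Openness, proximality and $(*)$ pass to this factor. The extension remains nontrivial because an infinite subshift is not equicontinuous.

## 7. Proof of Theorem B

We follow the chaining argument of [HSY, §3], which goes back to Bowen. The new point is to carry it out modulo meagre sets.

Let $(X,T)$ be minimal and fix $d$. For a nonempty open set $U$, put
$$N(x,U)=\{n:T^{in}x\in U\text{ for }1\le i\le d\},$$
$$P(U)=\{x:N(x,U)\text{ is piecewise syndetic}\}.$$
Let $G_\varepsilon$ be the set of $x$ with $x\in P(B(x,\varepsilon))$, where $B(x,\varepsilon)$ is the open ball. Piecewise syndeticity is defined using countably many quantifiers over integers, so $P(U)$ and $G_\varepsilon$ are Borel.

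*Each $P(U)$ is nonmeagre.* Glasner [G] proved that $(x,\dots,x)$ is a minimal point for the group generated by $T\times\dots\times T$ and $T_{(1,\dots,d)}$. Its orbit meets $U^d$. Hence $\{(m,n):n\in N(T^mx,U)\}$ is syndetic in $\mathbb Z^2$. It follows that $\bigcup_{|m|\le L}N(T^mx,U)$ is syndetic for some $L$, so one of these finitely many sets is piecewise syndetic. Thus $X=\bigcup_mT^{-m}P(U)$, and Baire's theorem applies.

*Each $G_\varepsilon$ is nonmeagre.* We choose nonempty open sets $U_0,U_1,\dots$ of diameter less than $\varepsilon/3$, with $U_0$ arbitrary. Given $U_k$, the nonmeagre Borel set $P(U_k)$ is comeagre in some nonempty open set. Shrink that set around a point of $P(U_k)$. This gives $U_{k+1}$ and an integer $n_k$ such that $P(U_k)$ is comeagre in $U_{k+1}$ and
$$T^{in_k}U_{k+1}\subset U_k\quad(1\le i\le d).$$
Then $N(x,U_{k+1})+n_k\subset N(x,U_k)$ for every $x$, so $P(U_{k+1})\subset P(U_k)$.

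By compactness there are $j<k$ with $\operatorname{dist}(U_j,U_k)<\varepsilon/3$. A generic $x\in U_k$ lies in $P(U_{k-1})\subset P(U_j)$, and $U_j\subset B(x,\varepsilon)$. So $G_\varepsilon$ is comeagre in $U_k$.

*Each $G_\varepsilon$ is residual.* Let $V$ be nonempty and open, and write $X=\bigcup_{i=0}^LT^{-i}V$. Uniform continuity gives $\eta>0$ with $T^iG_\eta\subset G_\varepsilon$ for $0\le i\le L$. Some $G_\eta\cap T^{-i}V$ is nonmeagre, so $G_\varepsilon\cap V$ is nonmeagre. A Borel set that is nonmeagre in every nonempty open set is residual.

Intersecting over all $d$ and all $\varepsilon=1/k$ proves the first assertion.

For a point $x$ in this residual set, the $T_{(1,\dots,d)}$-orbit closure of $(x,\dots,x)$ has a transitive point with piecewise syndetic returns to each of its neighbourhoods. Such a system has dense minimal points [HY, Lemma 2.1]. By [HSY, Theorem C], if $X$ is a minimal PI system, every transitive subsystem of $(X^d,T_{(1,\dots,d)})$ with dense minimal points is minimal. So in that case $x$ is multiply minimal. ∎
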